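\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcounter{chap}
\newcommand{\chap}[1]{\refstepcounter{chap}\bigskip\bigskip
\begin{center}{\sc Chapter \thechap}\\[2mm]{\large\bf #1}\end{center}\nopagebreak}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbb S}
\newcommand{\X}{\tilde X}
\newcommand{\Isom}{\mathsf{Isom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{d\mathrm{vol}}
\newcommand{\mm}{\mathsf m}
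\newcommand{\Df}{\mathsf D}
\newcommand{\Hx}{\mathsf H}
\newcommand{\SB}{\mathcal S}

\title[Infinite energy pluriharmonic maps]{Infinite energy pluriharmonic maps from quasi-compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a Zariski open subset of a compact K\"ahler manifold of any dimension. Let $\X$ be a Hadamard manifold of non-positive Hermitian sectional curvature, a Euclidean building which need not be locally finite, or the Weil-Petersson completion of a Teichm\"uller space. We prove that every reductive homomorphism $\rho:\pi_1(M)\to\Isom(\X)$ admits an equivariant pluriharmonic map of sub-logarithmic growth. For symmetric spaces, reductivity is also necessary. The existence theorems of Mochizuki, Daskalopoulos-Mese and Brotbek-Daskalopoulos-Deng-Mese thus hold without projectivity, and without any condition on the monodromy at infinity. The proof uses a closed two-form built from Busemann functions, which calibrates the energy and cancels the boundary term of the Siu-Sampson formula.
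\end{abstract}

\maketitle

\begin{center}{\sc Introduction}\end{center}

Siu \cite{Siu} and Sampson \cite{Sa} showed that a harmonic map from a compact K\"ahler manifold is pluriharmonic when the curvature of the target is non-positive in a suitable sense. Gromov and Schoen \cite{GS} did the same for locally finite Euclidean buildings. These arguments persist on the complement $M$ of a divisor as long as the energy is finite. For most representations of $\pi_1(M)$, however, the monodromy around the divisor forces every equivariant map to have infinite energy.

The study of this situation goes back to Lohkamp \cite{Lo}, Wolf \cite{W} and Simpson \cite{Si}. Jost and Zuo \cite{JZ} outlined a construction in higher dimensions, and Mochizuki \cite{M} proved existence for quasi-projective $M$ and the target $GL(N,\C)/U(N)$. Daskalopoulos and Mese \cite{DM1} treated quasi-projective $M$ and proper actions on symmetric spaces, locally finite Euclidean buildings, the completed Teichm\"uller space, and manifolds which satisfy Sampson's condition and have curvature at most $\kappa<0$. The case of Bruhat-Tits buildings over local fields was developed further in \cite{BDDM} and \cite{DeM}. The second of these announces an extension to other valued fields, again for quasi-projective $M$.

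The method of \cite{M}, \cite{DM1} and \cite{BDDM} has two limitations. First, the analysis takes place in dimensions one and two, and higher dimensions are reached through hyperplane sections. Second, the displacement of each local monodromy must approach its infimum exponentially fast, so that the energy becomes finite after a logarithmic term is subtracted.

The following is known beyond that setting. Harmonic maps from quasi-compact K\"ahler surfaces are constructed in \cite{DM3} under the decay condition. Unipotent bundles on quasi-compact K\"ahler manifolds are studied in \cite{JYZ}. Sagman \cite{Sag} treats maps from punctured Riemann surfaces to Hadamard manifolds. Breiner, Dees and Mese \cite{BDM} treat general Euclidean buildings when the energy is finite. Recently Jiang and Li \cite{JL} constructed pluriharmonic metrics on quasi-compact K\"ahler manifolds, starting from a parabolic Higgs sheaf rather than from a representation.

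We remove both limitations.

\begin{introtheorem}\label{main}
Assume that
\begin{itemize}
\item $M=\bar M\setminus\Sigma$, where $\bar M$ is a compact connected K\"ahler manifold and $\Sigma\neq\emptyset$ is a nowhere dense closed analytic subset;
\item $\X$ is one of the following, or a finite product of such spaces:
\begin{itemize}
\item[(a)] a Hadamard manifold of non-positive Hermitian sectional curvature,
\item[(b)] a complete Euclidean building, not necessarily locally finite,
\item[(c)] the Weil-Petersson completion of a Teichm\"uller space;
\end{itemize}
\item $\rho:\pi_1(M)\to\Isom(\X)$ is reductive.
\end{itemize}
Then there is a $\rho$-equivariant pluriharmonic map $u:\tilde M\to\X$ of sub-logarithmic growth. Any two such maps are at constant distance and have the same pullback tensor. If $\Sigma$ is a simple normal crossing divisor with local equation $z_1\cdots z_k=0$, each of them satisfies
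\begin{equation}\label{loglip}
|u_*V|\le C\Big(|V|+\sum_{j=1}^k\frac{|dz_j(V)|}{|z_j|}\Big).\tag{$*$}
\end{equation}
\end{introtheorem}

The terms \emph{reductive} and \emph{sub-logarithmic growth} are explained in Definitions~\ref{def:red} and~\ref{def:sublog}. Every homomorphism which is proper in the sense of \cite{DM1} is reductive. In cases (a) and (b), so is every homomorphism without a fixed point at infinity. For symmetric spaces the hypothesis on $\rho$ cannot be weakened.

\begin{introtheorem}\label{sharp}
Let $M$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(i)] If $\X$ is a symmetric space of non-compact type, then a $\rho$-equivariant pluriharmonic map of sub-logarithmic growth exists if and only if $\rho$ is reductive.
\item[(ii)] Let $\X$ be as in {\rm(a)}, and either real analytic or negatively curved. If $\rho$ is proper, then the map is unique.
\end{itemize}
\end{introtheorem}

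In particular, \cite[Theorem 1]{DM1} holds on every quasi-compact K\"ahler manifold, and its hypothesis on invariant convex subsets can be dropped. For the singular targets we claim uniqueness only in the form stated in Theorem~\ref{main}. The first step of the proof applies to every NPC space.

\begin{introtheorem}\label{harm}
Let $(\bar M,\omega)$ be a compact connected K\"ahler manifold, $\Sigma\ne\emptyset$ a simple normal crossing divisor, $\X$ any NPC space and $\rho$ a proper homomorphism. Then there is a $\rho$-equivariant $\omega$-harmonic map which is sub-logarithmic in the mean (cf.~Definition~\ref{def:mean}). Any two such maps are at constant distance. If $\dim_\C M=1$, they have sub-logarithmic growth.
\end{introtheorem}

Already for Riemann surfaces, this removes the decay hypothesis of \cite{DM1} and \cite{DM2}. Remark~\ref{example} shows that the hypothesis can fail for targets of type (a). We record two consequences of Theorem~\ref{main}. The first is Mochizuki's theorem when $M$ is quasi-projective.

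\begin{introcorollary}\label{bundles}
Every semisimple flat complex vector bundle on the complement of a simple normal crossing divisor in a compact K\"ahler manifold carries a tame pure imaginary pluriharmonic metric.
\end{introcorollary}

\begin{introcorollary}\label{holo}
In Theorem~\ref{main}, let $\X$ be a K\"ahler Hadamard manifold of strongly negative curvature in the sense of Siu. If $\mathsf{rank}_\R(du)\ge3$ somewhere, then $u$ is holomorphic or conjugate holomorphic.
\end{introcorollary}

\medskip
\begin{center}{\sc Outline of the paper}\end{center}

Chapter~\ref{ch:prelim} collects the background. The monodromy around a component $\Sigma_j$ of the divisor has a translation length $2\pi\ell_j$, and it determines a Busemann function $b_j$ up to a constant. We also construct sections $v_\epsilon$ whose angular speed around $\Sigma_j$ is asymptotically at most $\ell_j+\epsilon$.

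Chapter~\ref{ch:bochner} introduces the main new tool. Let $t_j=-\log|\sigma_j|$, where $\sigma_j$ defines $\Sigma_j$. To a section $f$ we attach the closed form
\[
\Theta_f=\sum_j\ell_j\,d(b_j\circ f)\wedge dt_j .
\]
If $f$ has nearly minimal energy, then $\Theta_f$ is close to the $(1,1)$-form $\omega_f$ which occurs in the Siu-Sampson formula. Being closed, $\Theta_f$ contributes nothing when that formula is integrated against a cut-off function. This replaces the modified Bochner formulas of \cite{M} and \cite{DM1}. The underlying fact, that an isometry of positive translation length gives a real character of its centralizer, is familiar from \cite[II.6]{BH} and \cite{B}.

Chapter~\ref{ch:harm} proves Theorem~\ref{harm}. As in \cite{Lo}, \cite{JZ}, \cite{M} and \cite{DM1}, we start from a prototype section, and we take from the last two papers the idea of making it harmonic on normal disks. We use the smooth metric $\omega$ instead of a Poincar\'e-type metric. The crossings then have real codimension four and can be handled by Hardy's inequality in every dimension.

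Chapter~\ref{ch:pluri} shows that the resulting map $u$ is pluriharmonic. We modify $\omega$ in the regions $t_j>T$ so that it contains cylinders of length about $\sqrt T$ and circumference about $1/\sqrt T$. The solution of a Dirichlet problem for this metric, with boundary values $v_\epsilon$, has Bochner integral $O(\sqrt\epsilon)$. A Liouville-type lemma shows that the pullback tensors of these solutions converge to that of $u$.

Chapter~\ref{ch:sing} checks that the Bochner formula holds across the singular set for the targets (b) and (c). This is the only place where their regularity theory is used.

\chap{Preliminaries}\label{ch:prelim}

\section{Definitions}

\subsection{Maps into NPC spaces}
An NPC space is a complete CAT(0) space. We identify $\rho$-equivariant maps $\tilde M\to\X$ with sections of $\tilde M\times_\rho\X\to M$ and denote both by the same letter.

We use the Sobolev theory of \cite{KS1}. A $W^{1,2}_{loc}$ section $f$ has a pullback tensor $\pi_f$, and $|f_*V|=\pi_f(V,V)^{1/2}$ is the speed of $f$ along almost every integral curve of $V$. Thus $\pi_f$ is independent of the domain metric and is compatible with restriction to almost every fiber of a submersion. We write $|\nabla f|^2=\tr\pi_f$ and $E^f[\Omega]=\int_\Omega|\nabla f|^2$. A section is \emph{harmonic} if it is locally energy minimizing. It is \emph{pluriharmonic} if it is locally Lipschitz and its composition with every holomorphic disk is harmonic.

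The following facts will be used.
\begin{itemize}
\item The Dirichlet problem for sections over a compact Lipschitz domain with non-empty boundary has a unique solution \cite[Theorem 2.2 and \S2.7]{KS1}.
\item On a compact subset of $\Omega$, a harmonic section $f$ has Lipschitz constant at most $CE^f[\Omega]^{1/2}$, with $C$ independent of $\X$ \cite[Theorem 2.4.6]{KS1}.
\item The barycenter of a finitely supported probability measure on $\X$ commutes with isometries and is $1$-Lipschitz for the $L^1$ Wasserstein distance \cite[Theorem 6.3]{St}.
\item A decreasing sequence of non-empty bounded closed convex subsets of an NPC space has non-empty intersection \cite[Theorem 14]{Mon}.
\end{itemize}

Let $f_0,f_1$ be $W^{1,2}_{loc}$ sections over a domain of real dimension $N$. Put
\[
\phi=d(f_0,f_1),\qquad m(V)=\max\big\{\big||f_{0*}V|-|f_{1*}V|\big|,\ |V\phi|\big\},
\]
and let $\mm^2=\mm(f_0,f_1)^2$ be $N$ times the mean of $m(V)^2$ over unit vectors. Then
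\begin{equation}\label{m}
|\nabla\phi|\le\mm,\quad \big||\nabla f_0|-|\nabla f_1|\big|\le\mm,\quad
|\pi_{f_0}-\pi_{f_1}|\le C\mm\,(|\nabla f_0|+|\nabla f_1|).
\end{equation}
The next two statements are variants of inequalities in \cite[\S\S2.1--2.4]{KS1}.

\begin{lemma}\label{interp}
Let $\eta$ be a Lipschitz function with values in $[0,1]$, and let $f_\eta=(1-\eta)f_0+\eta f_1$ be the geodesic interpolation. With $a=|f_{0*}V|$, $b=|f_{1*}V|$ and $m=m(V)$, we have almost everywhere
\begin{equation}\label{int1}
|f_{\eta*}V|\le\big((1-\eta)a^2+\eta b^2-\eta(1-\eta)m^2\big)^{1/2}+\phi|V\eta|
\end{equation}
and
\begin{equation}\label{int2}
|f_{\eta*}V|^2+|f_{(1-\eta)*}V|^2\le a^2+b^2-2\eta(1-\eta)m^2-(1-2\eta)V\eta\,V\phi^2+2\phi^2(V\eta)^2.
\end{equation}
\end{lemma}

\begin{proof}
Take nearby points $x,y$ on an integral curve of $V$. By Reshetnyak's theorem \cite[Theorems 2.1.1 and 2.1.2]{KS1}, the quadrilateral $f_0(x)$, $f_1(x)$, $f_1(y)$, $f_0(y)$ has a planar model $p_x,q_x,q_y,p_y$ with the same side lengths, in which distances between points on the sides are no smaller. Put $A=p_y-p_x$, $B=q_y-q_x$ and $W=\frac12(q_x-p_x+q_y-p_y)$. Let $\bar\eta$ be the mean of $\eta(x)$ and $\eta(y)$, and let $\delta$ denote increments from $x$ to $y$. Then
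\begin{align*}
d(f_\eta(x),f_\eta(y))&\le|(1-\bar\eta)A+\bar\eta B+\delta\eta\,W|,\\
d(f_{1-\eta}(x),f_{1-\eta}(y))&\le|\bar\eta A+(1-\bar\eta)B-\delta\eta\,W|.
\end{align*}
Moreover $2\langle B-A,W\rangle=\delta(\phi^2)$ and $|B-A|\ge\max\{||A|-|B||,|\delta\phi|\}$. Use the triangle inequality for \eqref{int1}, expand the squares for \eqref{int2}, and let $y\to x$.
\end{proof}

\begin{corollary}\label{basic}
\leavevmode
\begin{itemize}
\item[(i)] If $f_0$ minimizes energy in $\Omega$ and $f_1$ has the same boundary values, then $\int_\Omega\mm^2\le E^{f_1}[\Omega]-E^{f_0}[\Omega]$.
\item[(ii)] If $f_0$ and $f_1$ are harmonic, then $\Delta\phi^2\ge2\mm^2$ and $\Delta\phi\ge0$ weakly.
\item[(iii)] If $f_0$ is harmonic on a non-compact domain and $\eta\ge0$ is Lipschitz with compact support, then
\[
\int\eta\,\mm^2\le\int\eta\,(|\nabla f_1|^2-|\nabla f_0|^2)+2\int\phi\,|\nabla\eta||\nabla f_0|.
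\]
\end{itemize}
\end{corollary}

\begin{proof}
For (i), use \eqref{int1} with constant $\eta\to0$. For (ii), apply \eqref{int2} to $s\eta$, where $\eta\geq0$ has small support. The sections $f_{s\eta}$ and $f_{1-s\eta}$ are competitors for $f_0$ and $f_1$, and the terms of first order in $s$ give $\Delta\phi^2\ge2\mm^2$. Since $\mm\ge|\nabla\phi|$, the functions $(\phi^2+\epsilon)^{1/2}$ are subharmonic, and hence so is $\phi$. By the maximum principle, a harmonic section therefore minimizes energy in every compact domain with boundary. For (iii), compare $f_0$ with $f_{s\eta}$ using \eqref{int1}, and let $s\to0$.
\end{proof}

By (ii) and the mean value inequality, an $L^2_{loc}$-convergent sequence of harmonic sections converges locally uniformly, with locally bounded energy. The limit is harmonic, as one sees by comparing with the solution of a Dirichlet problem.

\subsection{Proper and reductive homomorphisms}
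Fix a finite set of generators $\gamma$ of $\pi_1(M)$ and put $\delta_\rho(P)=\max_\gamma d(\rho(\gamma)P,P)$. This is a convex function on $\X$.

\begin{definition}\label{def:red}
The homomorphism $\rho$ is \emph{proper} if the sublevel sets of $\delta_\rho$ are bounded \cite{KS2}. It is \emph{reductive} if it preserves a non-empty closed convex subset isometric to a product $\R^m\times Y$, $m\ge0$, and acts there diagonally, by translations on $\R^m$ and by a proper homomorphism on $Y$.
\end{definition}

If $\X$ is locally compact and $\rho$ is not proper, then a sublevel set of $\delta_\rho$ contains a ray, whose endpoint is fixed. If $\X$ is finite dimensional, for instance a Euclidean building, and $\rho$ is not proper, then $\rho$ fixes a point of $\X\cup\partial\X$ \cite[Proposition 1.8]{CL}. In both cases, a homomorphism without a fixed point at infinity is reductive.

\begin{lemma}\label{coercive}
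Let $\rho$ be proper, $B\Subset M$ a small ball and $f_0$ a continuous section. There are a compact set $K\subset M$ and a constant $C$ such that $\int_Bd^2(f,f_0)\le C(1+E^f[K])$ for every section $f$ of class $W^{1,2}$ near $K$.
\end{lemma}

\begin{proof}
Fix $P_0\in\X$. Convexity and properness give $d(P,P_0)\le C(1+\delta_\rho(P))$ for all $P$. Lift $B$ to $\tilde M$, and choose a compact connected smooth domain containing $B$ and its translates by the generators. Let $K$ be its image in $M$. The Poincar\'e inequality on this domain gives $\int_Bd^2(f(\gamma x),f(x))\le CE^f[K]$ for each generator $\gamma$. Hence $\int_B\delta_\rho(f)^2\le CE^f[K]$.
\end{proof}

\subsection{Growth near the divisor}
We identify $\bar\D^*$ with $[0,\infty)\times\Sp^1$ by $z=e^{-t+i\theta}$.

\begin{definition}\label{def:sublog}
A continuous section $u$ over $M$ has \emph{sub-logarithmic growth} if the following holds for every holomorphic map $\psi:\D\to\bar M$ with $\psi^{-1}(\Sigma)=\{0\}$. The lift of $u\circ\psi$ to the universal cover of $\D^*$ satisfies
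\[
\sup_{0\le\theta\le2\pi}d(u\circ\psi(t,\theta),P_0)=o(t)\quad\text{as }t\to\infty.
\]
\end{definition}

In \cite{DM1} this is required only along general complete intersection curves. The fundamental groups of such curves surject onto $\pi_1(M)$. Theorem~\ref{sharp}(ii), applied to them, shows that the two definitions single out the same map.

Disks lift to blow-ups with centers in $\Sigma$, and blow-ups of compact K\"ahler manifolds are K\"ahler. By Hironaka's theorem, we may therefore assume from now on that $\Sigma=\bigcup_j\Sigma_j$ is a simple normal crossing divisor. We use the following notation.
\begin{itemize}
\item $n=\dim_\C M$, and $\omega$ is a K\"ahler form on $\bar M$. Norms, integrals and Laplacians refer to $\omega$ unless another metric is indicated.
\item $d^c\varphi=-d\varphi\circ J$, so that $dd^c=2i\partial\bar\partial$.
\item $r$ is the distance to $\Sigma$, and $d\mu=r^{-2}\vol$.
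\item An \emph{admissible polydisk} is a holomorphic chart, defined near $\bar\D^n$, in which $\Sigma=\{z_1\cdots z_k=0\}$ with $k\ge0$. In such a chart we renumber the components so that $\Sigma_j=\{z_j=0\}$ for $j\le k$, and we put $\theta_j=\arg z_j$.
\end{itemize}

\section{The local monodromy}

For an isometry $I$, put $\Delta_I=\lim_{m\to\infty}d(I^mP,P)/m$. This number is independent of $P$ and is at most $d(IP,P)$. By the case $k=1$ of the next lemma, it equals the translation length $\inf_Pd(IP,P)$.

\begin{lemma}\label{torus}
Let $I_1,\dots,I_k$ be commuting isometries and let $\epsilon>0$. There is a map $h:\R^k\to\X$ with $h(\theta+2\pi e_j)=I_jh(\theta)$ which is $(\Delta_{I_j}/2\pi+\epsilon)$-Lipschitz in $\theta_j$ for each $j$.
\end{lemma}

\begin{proof}
Fix $P\in\X$ and an integer $m\geq1$. Let $h(\theta)$ be the barycenter of the image of the uniform probability measure on the cube $\theta/2\pi+[0,m]^k$ under the map $x\mapsto I_1^{\lfloor x_1\rfloor}\cdots I_k^{\lfloor x_k\rfloor}P$. Then $h$ is equivariant. For $0<s\le1$, the cubes belonging to $\theta$ and $\theta+2\pi se_j$ differ by two slabs of mass $s/m$, which are translates of each other by $me_j$. Since the isometries commute,
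\[
d(h(\theta),h(\theta+2\pi se_j))\le\frac sm\,d(I_j^mP,P).
\]
Now take $m$ large.
\end{proof}

\subsection{Busemann forms}
Suppose that $\Delta_I>0$. By \cite[Theorem 2.1]{KM}, there is a unique unit speed ray $c$ from $P$ with $d(I^mP,c(m\Delta_I))=o(m)$. Its endpoint is independent of $P$ and is natural under conjugation. Hence the $1$-Lipschitz function
\[
b_I(Q)=\lim_{s\to\infty}\big(s-d(Q,c(s))\big)
\]
is determined by $I$ up to an additive constant, and $b_{gIg^{-1}}\circ g-b_I$ is constant for every isometry $g$. Taking $g=I$ and evaluating along the orbit of $P$, we find $b_I\circ I=b_I+\Delta_I$. If $\Delta_I=0$, we set $b_I=0$.

Let $N_j$ be a thin connected neighborhood of $\Sigma_j$, and let $x\in N_j\setminus\Sigma$. Consider a small loop at $x$ which winds once around $\Sigma_j$ and not around the other components. Its homotopy class is well defined, because the complement of $\Sigma$ in an admissible polydisk has abelian fundamental group. Its monodromy is therefore a parallel automorphism $I_j$ of the flat bundle over $N_j\setminus\Sigma$. Put $\ell_j=\Delta_{I_j}/2\pi$, and put $b_j=b_{I_j}$ in each local flat trivialization. For $W^{1,2}_{loc}$ sections $f$ and $f'$ we obtain the following.
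\begin{itemize}
\item $\alpha_j^f=d(b_j\circ f)$ is a well defined closed $1$-form on $N_j\setminus\Sigma$, and $|\alpha_j^f(V)|\le|f_*V|$.
\item If $f$ is locally Lipschitz, the period of $\alpha^f_j$ around $\Sigma_j$ is $2\pi\ell_j$.
\item $b_j\circ f-b_j\circ f'$ is a well defined function on $N_j\setminus\Sigma$.
\end{itemize}

Let $\sigma_j$ be the canonical section of $\mathcal O(\Sigma_j)$. Choose a Hermitian metric on this bundle such that $t_j=-\log|\sigma_j|$ is non-negative and vanishes outside a compact subset of $N_j$. Put
\[
\vartheta_j=-d^ct_j,\qquad M_T=\{x\in M: t_j(x)<T\text{ for all }j\}.
\]
In an admissible polydisk, $\vartheta_j-d\theta_j$ extends smoothly across $\Sigma$ for $j\le k$, and the other $\vartheta_j$ are smooth. For large $T$,
\begin{equation}\label{tj}
|dt_j|\le C/r,\quad|dd^ct_j|\le C,\quad\mu(M_T)\le CT,\quad\mu(M_{6T}\setminus M_{5T})\ge T/C.
\end{equation}
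Moreover,
\begin{equation}\label{loghardy}
\int_{M_T}\varphi^2d\mu\le CT^2\|\varphi\|^2_{W^{1,2}(\bar M)}.
\end{equation}
Indeed, on a disk the Cauchy-Schwarz inequality gives $\int_{\Sp^1}\varphi^2(t,\theta)\,d\theta\le C(1+t)\|\varphi\|^2_{W^{1,2}(\D)}$. Integrate over $t\le T+C$, and use $r^{-2}\le C\sum_j|z_j|^{-2}$ and Fubini's theorem.

\subsection{Model sections}
Call a section \emph{bounded} if, in each admissible polydisk, it is at bounded distance from a continuous section which depends only on $\theta_1,\dots,\theta_k$. Equivalently, its lift is bounded on every set where these angles are bounded. Angles in two overlapping charts differ locally by smooth functions on $\bar M$, so the condition can be tested in any chart around each point. Two bounded sections are at bounded distance on $M$.

\begin{lemma}\label{model}
For $0<\epsilon\le1$ there is a bounded, locally Lipschitz section $v_\epsilon$ with
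\begin{equation}\label{veps}
|v_{\epsilon*}V|\le\sum_j(\ell_j+\epsilon)|\vartheta_j(V)|+C_\epsilon|V|.
\end{equation}
\end{lemma}

\begin{proof}
Cover $\bar M$ by finitely many admissible polydisks $U_a$, and let $\{\varphi_a\}$ be a subordinate smooth partition of unity on $\bar M$. Lemma~\ref{torus} gives sections $h_a(\theta_1,\dots,\theta_k)$ over $U_a\setminus\Sigma$ which satisfy \eqref{veps}. Their mutual distances are bounded on the overlaps of the supports of the $\varphi_a$. Let $v_\epsilon$ be the barycenter of the points $h_a$ with weights $\varphi_a$. It is bounded, and the Lipschitz property of barycenters gives
\[
|v_{\epsilon*}V|\le\sum_a\varphi_a|h_{a*}V|+C_\epsilon\sum_a|V\varphi_a|.\qedhere
\]
\end{proof}

We fix $v=v_1$. Note that $|\nabla v|\le C/r$.

\begin{definition}\label{def:mean}
A section $u$ is \emph{sub-logarithmic in the mean} if $\int_{M_T}d^2(u,v)\,d\mu=o(T^3)$ as $T\to\infty$.
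\end{definition}

\section{A Liouville-type lemma}

Fix a smooth function $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,2]$ and $0$ on $[3,\infty)$. Put
\[
\chi_T=\prod_j\chi(t_j/T).
\]

\begin{lemma}\label{liouville}
Let $T_\nu\to\infty$, and let $\phi_\nu\ge0$ be locally Lipschitz subharmonic functions on $M_{T_\nu}$ with $\int_{M_{T_\nu}}\phi_\nu^2\,d\mu=o(T_\nu^3)$. Then there are constants $c_\nu\ge0$ such that $\phi_\nu-c_\nu\to0$ in $L^1_{loc}(M)$. In particular, if all $\phi_\nu$ are restrictions of one function on $M$, then that function is constant.
\end{lemma}

\begin{proof}
Drop the index $\nu$ and put $\eta=\chi_{T/4}$, which has compact support in $M_T$. On the support of $\nabla\eta$ we have $r\le Ce^{-T/2}$. So \eqref{tj} gives $|\nabla\eta|^2+|\Delta\eta^2|\le CT^{-2}r^{-2}$, and hence
\[
\int|\nabla\eta|^2\le\frac CT,\qquad\int\phi^2|\nabla\eta|^2=o(T),\qquad\int\phi\,|\Delta\eta^2|=o(1).
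\]
Caccioppoli's inequality gives $\int\eta^2|\nabla\phi|^2\le4\int\phi^2|\nabla\eta|^2=o(T)$. Therefore $\int|\nabla\eta^2||\nabla\phi|=o(1)$. The positive measure $\eta^2\Delta\phi$ has mass $\int\phi\,\Delta\eta^2=o(1)$. It follows that $\Delta(\eta^2\phi)$ is a measure on $\bar M$ of total variation $o(1)$. The Green operator of $\bar M$ is bounded from measures to $L^1$. Thus $\eta^2\phi$ differs from its mean value by $o(1)$ in $L^1(\bar M)$.
\end{proof}

\begin{proposition}\label{converge}
Let $\rho$ be proper and $T_\nu\to\infty$. Let $u$ be a harmonic section over $M$, and let $u_\nu$ be harmonic sections over $M_{T_\nu}$. If $\int_{M_{T_\nu}}d^2(u,u_\nu)\,d\mu=o(T_\nu^3)$, then $\pi_{u_\nu}\to\pi_u$ in $L^1_{loc}(M)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{liouville} to $\phi_\nu=d(u,u_\nu)$. The mean value inequality for $\phi_\nu-c_\nu$ gives $\phi_\nu\le c_\nu+o(1)$ locally uniformly. Hence $\phi_\nu^2-c_\nu^2$ has $L^1$ norm $o(1+c_\nu)$ on compact sets. Testing $\Delta(\phi_\nu^2-c_\nu^2)\ge2\mm(u,u_\nu)^2$ against a fixed cut-off function, we obtain
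\begin{equation}\label{msmall}
\int_K\mm(u,u_\nu)^2=o(1+c_\nu)
\end{equation}
for every compact $K$. In particular $E^{u_\nu}[K]\le C(1+c_\nu)$, and Lemma~\ref{coercive} yields $\int_B\phi_\nu^2\le C(1+c_\nu)$. The mean of $\phi_\nu$ over $B$ is $c_\nu+o(1)$, so $c_\nu$ is bounded. The assertion now follows from \eqref{msmall} and \eqref{m}.
\end{proof}

\chap{The Bochner formula and a calibration}\label{ch:bochner}

\section{The Siu-Sampson formula}

For a bilinear form $b$, put $\hat b(V,W)=b(JV,W)-b(JW,V)$. For a section $f$, let $\omega_f=\hat\pi_f$. This is a non-negative $(1,1)$-form, equal to $df\wedge d^cf$ when $\X=\R$. On a K\"ahler manifold $(\Omega,\omega)$ of dimension $n\ge2$, define a distribution by
\[
\SB_\omega(f)(\varphi)=\int dd^c\varphi\wedge\omega_f\wedge\omega^{n-2},\qquad\varphi\in C_c^\infty(\Omega).
\]

\begin{definition}
An NPC space $\X$ is a \emph{Siu-Sampson space} if, for every harmonic map $u$ from such a K\"ahler manifold to $\X$, the distribution $\SB_\omega(u)$ is non-negative and vanishes only if $u$ is pluriharmonic.
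\end{definition}

The condition is local on the domain, so it applies to sections. It passes to closed convex subsets and to finite products.

A Riemannian manifold has non-positive Hermitian sectional curvature if $R(V,W,\bar V,\bar W)\le0$ for all complex tangent vectors. Here the sign is chosen so that real orthonormal vectors give the sectional curvature. For a harmonic map into such a manifold, Sampson's formula \cite{Sa} reads
\begin{equation}\label{sampson}
dd^c\omega_u\wedge\omega^{n-2}=\mathcal B_u\,\vol,\qquad \mathcal B_u=c_n\big(|(\nabla du)^{1,1}|^2+Q\big),
\end{equation}
where $c_n>0$ and the curvature term $Q$ is non-negative. For a K\"ahler target, $\omega_u$ differs from a multiple of the form used by Siu by a closed form. Then \eqref{sampson} is Siu's formula \cite{Siu}, and $Q\geq0$ when the curvature is strongly semi-negative. In particular, \emph{the targets {\rm(a)} are Siu-Sampson spaces}. They include the symmetric spaces of non-compact type \cite{Sa}. The targets (b) and (c) are treated in Theorem~\ref{singular}.

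\section{The Busemann calibration}

Let $\omega'$ be any K\"ahler form on $M$, and take norms in this section with respect to $\omega'$. For a $W^{1,2}_{loc}$ section $f$, define
\[
\Theta_f=\sum_j\ell_j\,\alpha_j^f\wedge dt_j,\qquad
\Df(f)=|\nabla f|^2-2\sum_j\ell_j\langle\vartheta_j,\alpha_j^f\rangle+\sum_{i,j}\ell_i\ell_j|\langle\vartheta_i,\vartheta_j\rangle|.
\]
Both are defined on all of $M$, since $t_j$ is supported in $N_j$. The form $\Theta_f$ is weakly closed. We call $\Df(f)$ the \emph{defect} of $f$.

\begin{theorem}\label{calib}
\leavevmode
\begin{itemize}
\item[(i)] Almost everywhere, $\Df(f)\ge0$ and $|\omega_f-\Theta_f|\le C_n\Df(f)^{1/2}|\nabla f|$.
\item[(ii)] If $f=f'$ outside a compact domain $\Omega\subset M$, then
\[
\int_\Omega\big(\Df(f)-\Df(f')\big)\,\vol_{\omega'}=E^f[\Omega]-E^{f'}[\Omega].
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) At a given point, write $\pi_f(V,W)=\langle AV,AW\rangle$, where $A$ is a linear map to a Euclidean space. Since $|\alpha_j^f(V)|\le|AV|$, there are vectors $e_j$ with $|e_j|\le1$ and $\alpha_j^f(V)=\langle AV,e_j\rangle$. Put $A_0=\sum_j\ell_j\vartheta_j\otimes e_j$. Then
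\[
|A-A_0|^2=|\nabla f|^2-2\sum_j\ell_j\langle\vartheta_j,\alpha_j^f\rangle+\sum_{i,j}\ell_i\ell_j\langle\vartheta_i,\vartheta_j\rangle\langle e_i,e_j\rangle\le\Df(f).
\]
The bilinear form $b=\pi_f-\sum_j\ell_j\vartheta_j\otimes\alpha_j^f$ satisfies $b(V,W)=\langle(A-A_0)V,AW\rangle$. Since $\vartheta_j(JV)=-dt_j(V)$, we have $\hat b=\omega_f-\Theta_f$. This proves (i).

(ii) Put $\varphi=b_j\circ f-b_j\circ f'$. The form $\varphi\,dt_j$ has compact support in $N_j\setminus\Sigma$. Up to a constant factor, $\langle\vartheta_j,\alpha_j^f-\alpha_j^{f'}\rangle\vol_{\omega'}$ equals
\[
d\varphi\wedge dt_j\wedge\omega'^{\,n-1}=d\big(\varphi\,dt_j\wedge\omega'^{\,n-1}\big),
\]
so its integral is zero.
\end{proof}

\chap{Harmonic maps to NPC spaces}\label{ch:harm}

In this chapter $\X$ is an arbitrary NPC space. We prove Theorem~\ref{harm}, and we then study the growth of pluriharmonic sections.

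\section{Infinite energy harmonic maps from a punctured disk}

Fix an isometry $I$ and put $\ell=\Delta_I/2\pi$. A \emph{loop} is a Lipschitz map $\kappa:\R\to\X$ with $\kappa(\theta+2\pi)=I\kappa(\theta)$. Put
\[
\|\kappa,\kappa'\|^2=\frac1{2\pi}\int_0^{2\pi}d^2(\kappa,\kappa')\,d\theta,\qquad
\mathsf B(\kappa)=\frac1{2\pi}\int_0^{2\pi}|\partial_\theta\kappa|^2d\theta-\ell^2\ge0.
\]
We give $[0,\infty)\times\Sp^1$ the metric $dt^2+d\theta^2$.

\begin{theorem}\label{disk}
To each loop $\kappa$ one can assign a harmonic section $\Hx\kappa$ over $(0,\infty)\times\Sp^1$, compatibly with rotations of $\Sp^1$ and isometries of $\X$, with the following properties. Here $\Lambda$ is the Lipschitz constant of $\kappa$, and $C$ is an absolute constant.
\begin{itemize}
\item[(i)] $\sup_\theta d(\Hx\kappa(t,\theta),\kappa(\theta))$ is at most $C\Lambda(1+t)$, and it is $o(t)$ as $t\to\infty$.
\item[(ii)] $\Hx\kappa$ is $C\Lambda$-Lipschitz on $\{t\ge1\}$.
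\item[(iii)] $\sup d(\Hx\kappa,\Hx\kappa')\le\sup d(\kappa,\kappa')$.
\item[(iv)] Let $f$ be continuous on $[0,\infty)\times\Sp^1$ and harmonic in the interior. If $f(0,\cdot)=\kappa$ and $\liminf_{t\to\infty}t^{-1}\|f(t,\cdot),\kappa\|=0$, then $f=\Hx\kappa$.
\end{itemize}
\end{theorem}

For $R\ge2$, let $w_R$ be the energy minimizing section over $[0,2R]\times\Sp^1$ which equals $\kappa$ at both ends. We write $w_R(t)=w_R(t,\cdot)$. The theorem rests on an estimate which is uniform in $R$.

\begin{lemma}\label{uniform}
We have $|\partial_\theta w_R|\le\Lambda$, and $\frac1{2\pi}\int|\partial_tw_R|^2d\theta\le2\Lambda^2$ for almost every $t$. There is a function $\beta$, independent of $R$, with $\beta(t)\le\sqrt2\Lambda t$ and $\beta(t)=o(t)$ at infinity, such that $\|w_R(t),\kappa\|\le\beta(t)$ for $t\le R$.
\end{lemma}

\begin{proof}
Put $A(t)=\frac1{2\pi}\int|\partial_tw_R|^2d\theta$ and $B(t)=\mathsf B(w_R(t))$. For each $s$, the function $d^2(w_R(t,\theta+s),w_R(t,\theta))$ is subharmonic. The maximum principle gives $|\partial_\theta w_R|\le\Lambda$. The mean of this function over $\theta$ is convex in $t$. Dividing by $s^2$ and letting $s\to0$ shows that $B$ is convex. By uniqueness $B(2R-t)=B(t)$, so $B$ is non-increasing on $(0,R]$.

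Variations by reparametrization of $t$ show that $A-B$ equals a constant $H$ almost everywhere. Comparison with the section $\kappa(\theta)$ gives
\[
2R|H|\le\int_0^{2R}(A+B)\,dt\le2R\Lambda^2.
\]
Hence $A\le2\Lambda^2$.

Let $\epsilon>0$. By Lemma~\ref{torus} there is a loop $\kappa_\epsilon$ with $\mathsf B(\kappa_\epsilon)\le\epsilon$. Below, $C_\epsilon$ depends only on $\kappa$ and $\kappa_\epsilon$. First compare $w_R$ with the section which equals $\kappa_\epsilon$ for $1\le t\le2R-1$ and is a geodesic interpolation on the two remaining pieces. This gives
\begin{equation}\label{H}
2R|H|\le\int_0^{2R}(A+B)\,dt\le2R\epsilon+C_\epsilon.
\end{equation}
Next let $2\le S\le R$. On $[0,S]\times\Sp^1$, compare $w_R$ with the section which interpolates from $\kappa$ to $\kappa_\epsilon$ on $[0,1]$ and from $\kappa_\epsilon$ to $w_R(S)$ on $[1,S]$. Since $\mathsf B$ is convex,
\[
\int_0^S(A+B)\,dt\le C_\epsilon+\frac{\|\kappa_\epsilon,w_R(S)\|^2}{S-1}+\frac S2\big(\epsilon+B(S)\big).
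\]
We have $\|\kappa_\epsilon,w_R(S)\|\le C_\epsilon+(S\int_0^SA\,dt)^{1/2}$ and $A\le2\Lambda^2$. So the middle term on the right is at most $\int_0^SA\,dt+C_\epsilon$. Therefore
\[
SB(S)\le\int_0^SB\,dt\le C_\epsilon+\frac S2\big(\epsilon+B(S)\big),
\]
that is, $B(S)\le\epsilon+2C_\epsilon/S$. Together with \eqref{H}, this gives $A(S)\le2\epsilon+C_\epsilon/S$ for almost every $S\in[2,R]$. Since $\|w_R(t),\kappa\|\le\int_0^t\sqrt A$ and $\epsilon$ is arbitrary, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disk}]
Let $R'\ge R$. The mean of $d(w_R,w_{R'})$ over $\theta$ is convex in $t$, tends to $0$ as $t\to0$, and is at most $2\beta(R)$ at $t=R$. So it is at most $2t\beta(R)/R$ for $t\le R$. By Lemma~\ref{uniform}, the energy of $w_R$ on every cylinder of unit length is at most $C\Lambda^2$, which gives uniform interior Lipschitz bounds. Thus $w_R$ converges locally uniformly to a harmonic section $\Hx\kappa$, and (ii) holds.

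Property (i) follows from $\|\Hx\kappa(t,\cdot),\kappa\|\le\beta(t)$, since both loops are $\Lambda$-Lipschitz. Property (iii) holds for each $w_R$ by the maximum principle, and it passes to the limit. In (iv), the mean of $d(f,\Hx\kappa)$ over $\theta$ is a non-negative convex function of $t$. It tends to $0$ as $t\to0$ and is $o(t)$ along a sequence $t\to\infty$. So it vanishes.
\end{proof}

\begin{remark}\label{example}
If $I$ is semisimple, we may take $\epsilon=0$ in \eqref{H}. This recovers the logarithmic energy growth of \cite{DM1} and \cite{BDDM}.

In general no section has that growth. Let $\X$ be the universal cover of a complete negatively curved surface with an end $ds^2+c(\log s)^{-2}d\theta^2$. This is a target of type (a). The peripheral deck transformation $I$ has $\Delta_I=0$ and $d(IP,P)\ge c'/\log(2+d(P,P_0))$. A section $f$ of finite energy would satisfy $\|f(t,\cdot),\kappa\|=O(\sqrt t)$. The loop $f(t,\cdot)$ would then have length at least $c''/\log t$, which is not square integrable. So every section has infinite energy, although $\ell=0$.
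\end{remark}

\section{The prototype section}

Let $Z$ be the singular set of $\Sigma$, and put $\tau=\min\{1,\operatorname{dist}(\cdot,Z)\}$. The set $Z$ is a finite union of compact submanifolds of real codimension four. Hardy's inequality gives $\|\varphi/\tau\|_{L^2}\le C\|\varphi\|_{W^{1,2}(\bar M)}$. Consequently
\begin{equation}\label{hardy}
\int\tau^{-2}<\infty,\qquad\int|\varphi|\tau^{-2}\le C\|\varphi\|_{W^{1,2}(\bar M)}.
\end{equation}

Identify a neighborhood of $\Sigma_j$ with a disk bundle in its normal bundle by the exponential map. Write its points as $(y,\xi)$, with $y\in\Sigma_j$. Let $g_0$ be the metric on the normal bundle determined by the metric of $\Sigma_j$, the fiber metric and the normal connection. For $g_0$, the energy density splits as $|\nabla f|_0^2=|\nabla^{\rm v}f|^2+|\nabla^{\rm h}f|^2$ into vertical and horizontal parts, and the volume form is $\vol_0=dy\,d\xi$. The two metrics agree along $\Sigma_j$. So for every section $f$,
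\begin{equation}\label{sasaki}
\big||\nabla f|^2\vol-|\nabla f|_0^2\,\vol_0\big|\le C_0|\xi|\,|\nabla f|_0^2\,\vol_0.
\end{equation}

Fix a small $c\le1/(4C_0)$ and consider the tubes
\[
\mathcal N_j=\{(y,\xi):y\in\Sigma_j\setminus Z,\ 0<|\xi|<c\,\tau(y)\}.
\]
The components of $\Sigma$ are transverse. Hence, for small $c$, the tubes are disjoint, $r=|\xi|$ on each of them, and $\tau$ is comparable to $\tau(y)$ there. In a local unitary frame, write $\xi=c\,\tau(y)e^{-t+i\theta}$. Outside the parts $\{t>3\}$ of the tubes we have $r\ge\tau/C$, as one sees by considering a nearest point of $\Sigma$.

Let $\kappa_y$ be the restriction of $v$ to the circle $t=0$ over $y$.

\begin{definition}
The \emph{prototype section} $w$ equals $v$ outside the tubes. On the fiber over $y$, it equals $\Hx\kappa_y$ for $t\ge1$, and it is the geodesic interpolation between $\kappa_y$ and $\Hx\kappa_y(1,\cdot)$ for $0\le t\le1$.
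\end{definition}

This is independent of the frame, since $\Hx$ commutes with rotations.

\begin{lemma}\label{proto}
The section $w$ is locally Lipschitz and sub-logarithmic in the mean. It satisfies $|\nabla w|\le C/r$ on $M$ and $|\nabla^{\rm h}w|\le C/\tau$ on the tubes.
\end{lemma}

\begin{proof}
Since $|\nabla v|\le C/r$, we have $|\partial_\theta\kappa_y|\le C$ and $|\partial_y\kappa_y|\le C/\tau$. By Theorem~\ref{disk}(i)--(iii), in the coordinates $(y,t,\theta)$ we have $|\partial_tw|+|\partial_\theta w|\le C$ and $|\partial_yw|\le C/\tau$. A horizontal unit vector has the form $\partial_y+O(1/\tau)\partial_t+O(1)\partial_\theta$. This proves the derivative bounds.

On the tubes, $d\mu$ is comparable to $dy\,dt\,d\theta$, and $t\le T+C$ in $M_T$. We have $d(w,v)\le Ct$. For each fixed $y$ we have $d(w,v)=o(t)$, by Theorem~\ref{disk}(i) and the boundedness of $v$. Dominated convergence in $y$ gives $\int_{M_T}d^2(w,v)\,d\mu=o(T^3)$.
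\end{proof}

Let $\mathcal F$ be the set of $W^{1,2}_{loc}$ sections which equal $w$ outside some compact subset of $M$. For $f\in\mathcal F$, put $\mathcal E(f)=\int_M(|\nabla f|^2-|\nabla w|^2)$.

\begin{proposition}\label{almostmin}
If $\rho$ is proper, then $\mathcal E(f)\ge C^{-1}\|d(f,w)\|^2_{W^{1,2}(\bar M)}-C$ for all $f\in\mathcal F$.
\end{proposition}

\begin{proof}
Put $\phi=d(f,w)$. Let $\eta=1-\chi(t)$ on the tubes and $\eta=0$ elsewhere. On the tubes put $G=\mm_{\rm v}^2+|\nabla^{\rm h}f|^2$, where $\mm_{\rm v}$ is $\mm(w,f)$ computed along the fibers. By \eqref{m} and Lemma~\ref{proto},
\begin{equation}\label{G}
|\nabla f|_0^2\le2G+Cr^{-2},\qquad|\nabla\phi|_0^2\le2G+C\tau^{-2}.
\end{equation}
Apply Corollary~\ref{basic}(iii) to the part $\{t>1\}$ of almost every fiber. This is allowed because $w$ is harmonic there and $f=w$ for large $t$. We have $|\nabla^{\rm v}\eta||\nabla^{\rm v}w|\le C\tau^{-2}$. Integrating over $y$, adding the horizontal terms and using \eqref{hardy}, we obtain
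\[
\int\eta\,(|\nabla f|_0^2-|\nabla w|_0^2)\,\vol_0\ge\int\eta G\,\vol_0-C\|\phi\|_{W^{1,2}}-C.
\]
By \eqref{sasaki} and \eqref{G}, replacing $g_0$ by $\omega$ changes the left side by at most $\frac12\int\eta G\,\vol_0+C\int r^{-1}$, and $r^{-1}$ is integrable. On the support of $1-\eta$ we have $|\nabla w|\le C/\tau$. Hence
\begin{equation}\label{EG}
\mathcal E(f)\ge\tfrac12\mathcal G-C\|\phi\|_{W^{1,2}}-C,\quad\text{where}\quad
\mathcal G=\int\eta G\,\vol_0+\int(1-\eta)|\nabla f|^2.
\end{equation}
From \eqref{G}, \eqref{hardy} and $|\nabla\phi|\le|\nabla f|+|\nabla w|$ we get $\int|\nabla\phi|^2\le C(\mathcal G+1)$. Likewise $E^f[K]\le C(\mathcal G+1)$ for the compact set $K$ of Lemma~\ref{coercive}, so $\int_B\phi^2\le C(\mathcal G+1)$. The Poincar\'e inequality on $\bar M$ now gives $\|\phi\|_{W^{1,2}}^2\le C(\mathcal G+1)$. Insert this in \eqref{EG} and absorb the linear term.
\end{proof}

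\section{Proof of existence, Theorem~\ref{harm}}

We use the convexity argument of \cite[\S2.1]{KS2}. The measurable, essentially separably valued sections $f$ with $d(f,w)\in L^2(M)$ form an NPC space under the $L^2$ distance. The set $\mathcal F$ and the functional $\mathcal E$ are convex. By Proposition~\ref{almostmin}, $\inf\mathcal E$ is finite, and the closures of the sets $\{\mathcal E\le\inf\mathcal E+1/\nu\}$ are bounded and convex. They therefore have a common point $u$.

Choose $f_\nu\in\mathcal F$ with $f_\nu\to u$ in $L^2$ and $\mathcal E(f_\nu)\to\inf\mathcal E$. Given a ball $B\Subset M$, let $f_\nu'\in\mathcal F$ be obtained from $f_\nu$ by solving the Dirichlet problem in $B$. By Corollary~\ref{basic}(i),
\[
\int_B|\nabla d(f_\nu,f'_\nu)|^2\le\mathcal E(f_\nu)-\mathcal E(f_\nu')\to0.
\]
So $f'_\nu\to u$ in $L^2(B)$, and $u$ is harmonic.

The functions $d(f_\nu,w)$ are bounded in $W^{1,2}(\bar M)$, so $d(u,w)\in W^{1,2}(\bar M)$. By \eqref{loghardy} and Lemma~\ref{proto}, $u$ is sub-logarithmic in the mean. The distance between two such harmonic sections is constant by Lemma~\ref{liouville}. In dimension one, harmonic sections are pluriharmonic. The last assertion of Theorem~\ref{harm} is thus contained in the next proposition.\qed

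\begin{proposition}\label{growth}
A pluriharmonic section $u$ has sub-logarithmic growth if and only if it is sub-logarithmic in the mean. In that case it satisfies \eqref{loglip}, and $d(u,v)=o(\log\frac1r)$ uniformly as $r\to0$.
\end{proposition}

\begin{proof}
Assume either condition, and work in an admissible polydisk. For $j\le k$, a \emph{$j$-slice} is a punctured disk in $M$ obtained by fixing all coordinates other than $z_j$. We claim that $u=\Hx\kappa$ on each $j$-slice, where $\kappa$ is the restriction of $u$ to the boundary circle.

Under the first condition, this is Theorem~\ref{disk}(iv). Under the second, Fatou's lemma shows that almost every slice satisfies
\[
\liminf_{T\to\infty}T^{-3}\int_0^T\|u(t,\cdot),v(t,\cdot)\|^2dt=0.
\]
Since $v$ is bounded, Theorem~\ref{disk}(iv) applies to these slices. The claim extends to all slices by continuity and Theorem~\ref{disk}(iii).

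Pass to the universal cover, where the $\theta_j$ are real coordinates. Take two points which differ only in the $j$-th complex coordinate, $1\le j\le n$. Apply Theorem~\ref{disk}(iii) successively to the $i$-slices through them, for all $i\le k$ with $i\ne j$. The distance between their images is then at most the supremum of the same distance over all pairs obtained by moving these $z_i$ to the unit circle.

It therefore suffices to estimate $u$ in the $j$-th variable when $|z_i|=1$ for all such $i$. If $j>k$, these points lie over a compact subset of $M$, where $u$ is Lipschitz. If $j\le k$, the boundary loops of the corresponding $j$-slices are uniformly Lipschitz, and Theorem~\ref{disk}(ii) bounds $|z_j||u_*V|$ for Euclidean unit vectors $V$ tangent to the slice. This proves \eqref{loglip}.

Up to deck transformations, these boundary loops form a compact set for the uniform distance. By Theorem~\ref{disk}(iii), the estimate $o(t)$ of Theorem~\ref{disk}(i) is uniform over them. Let $z^0$ be obtained from $z$ by changing $|z_1|,\dots,|z_k|$ to $1$ and keeping the angles. Changing one variable at a time, we get
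\[
d(u(z),u(z^0))\le\sum_{j\le k}\beta_0\big(\log\tfrac1{|z_j|}\big)
\]
for some non-decreasing function $\beta_0(t)=o(t)$. As $v$ is bounded, $d(u,v)=o(\log\frac1r)$.

This estimate implies that $u$ is sub-logarithmic in the mean, by \eqref{tj}. It also implies sub-logarithmic growth. Indeed, for $\psi$ as in Definition~\ref{def:sublog}, each $z_j\circ\psi$ with $j\le k$ is a power of the coordinate of $\D$ times a unit. So the angles $\theta_j\circ\psi$ are bounded on sectors, and $\log\frac1r=O(t)$.
\end{proof}

\chap{Pluriharmonic maps}\label{ch:pluri}

The main result of this chapter is the following.

\begin{theorem}\label{pluri}
Let $n\ge2$, let $\X$ be a Siu-Sampson space and let $\rho$ be proper. Then the harmonic section $u$ of Theorem~\ref{harm} is pluriharmonic.
\end{theorem}

Below, $C$ denotes constants independent of $\epsilon$ and $T$, and $C_\epsilon$ denotes constants independent of $T$.

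\section{Metrics with long cylinders and their estimates}

Fix a smooth function $F$ with $F=0$ on $(-\infty,1]$ and $0<F''\le1$ on $(1,\infty)$. Define
\[
\omega_T=\omega+T\sum_jdd^cF(t_j/T)=\Big(\omega+\sum_jF'(t_j/T)\,dd^ct_j\Big)+\sum_j\lambda_j\,dt_j\wedge d^ct_j,
\]
where $\lambda_j=F''(t_j/T)/T\in[0,1/T]$. We choose $\sup F'$ so small that the form in parentheses lies between $\frac12\omega$ and $2\omega$. Then $\omega_T$ is a K\"ahler form on $M$, with $\omega_T\ge\frac12\omega$ everywhere and $\omega_T=\omega$ on $M_T$. A subscript $T$ on a norm, trace, volume, energy or defect refers to $\omega_T$.

Where $2T\le t_j\le3T$, we have $\lambda_j\ge1/(CT)$, and therefore $|dt_j|_T^2\le CT$. Differentiating the product which defines $\chi_T$, we obtain
\begin{equation}\label{ddchi}
|dd^c\chi_T|_T\le C/T.
\end{equation}

Fix an admissible polydisk $U$. For $j\le k$, put
\[
\zeta_j=\log z_j=x_j+i\theta_j,\qquad s_j=|z_j|,\qquad a_j=s_j^2+\lambda_j.
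\]
For $j>k$, put $\zeta_j=z_j$ and $s_j=a_j=1$. Let $\bar a_j=s_j^2+1/T\ge a_j$. For large $T$, the set $U\cap M_{5T}$ lies in the product region $U_T=\{-6T\le x_j\le0\text{ for }j\le k\}$. On the $j$-th factor of $U_T$, with Lebesgue measure in $\zeta_j$,
\begin{equation}\label{onevar}
\int\bar a_j\le C,\qquad\int s_j\le C,\qquad\int\bar a_j^{1/2}\le C\sqrt T,\qquad\int1\le CT.
\end{equation}

\begin{lemma}\label{trace}
Let $T$ be large, and let $b$ be a bilinear form on $U_T$ whose coefficients in the real coordinates $\operatorname{Re}\zeta,\operatorname{Im}\zeta$ are bounded by $L$. Then
\[
\int_{U_T}|\tr_Tb|\,\vol_T\le CL\sqrt T+C\sum_{j\le k}\int_{U_T}\big|b(\partial_{x_j},\partial_{x_j})+b(\partial_{\theta_j},\partial_{\theta_j})\big|\prod_{i\ne j}\bar a_i\,d\zeta,
\]
where $d\zeta$ is Lebesgue measure.
\end{lemma}

\begin{proof}
For large $T$, components of $\Sigma$ which do not meet $\bar U$ make no contribution to $\omega_T$ on $U$. For $j\le k$ we have $-2\partial t_j=d\zeta_j+\sum_iO(s_i)\,d\zeta_i$. Since $\lambda_j\le1/T$, the matrix $(g_{i\bar j})$ of $\omega_T$ in the coordinates $\zeta$ is uniformly equivalent to $\operatorname{diag}(a_1,\dots,a_n)$. For $i\ne j$,
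\[
|g_{i\bar j}|\le C(s_is_j+\lambda_is_j+\lambda_js_i)\le C\big(s_ia_i^{-1/2}+T^{-1/2}\big)\sqrt{a_ia_j},
\]
where $\lambda_i$ is read as $0$ for $i>k$.

The matrix $\Gamma=(g_{i\bar j}/\sqrt{a_ia_j})$ and its inverse are bounded. For $i\neq j$ we have $\Gamma_{ii}(\Gamma^{-1})_{ij}=-\sum_{l\ne i}\Gamma_{il}(\Gamma^{-1})_{lj}$, so $|(\Gamma^{-1})_{ij}|\le C(s_ia_i^{-1/2}+T^{-1/2})$. Since $\vol_T\le C\prod_la_l\,d\zeta$, it follows that
\begin{align*}
|g^{i\bar j}|\,\vol_T&\le C\big(s_i+T^{-1/2}\bar a_i^{1/2}\big)\bar a_j^{1/2}\prod_{l\ne i,j}\bar a_l\,d\zeta\qquad(i\ne j),\\
g^{j\bar j}\,\vol_T&\le C\prod_{l\ne j}\bar a_l\,d\zeta.
\end{align*}
By \eqref{onevar}, the terms of the trace with $i\ne j$ contribute at most $CL\sqrt T$, and those with $i=j>k$ contribute at most $CL$. The diagonal $2\times2$ blocks of the inverse of a Hermitian metric are scalar. So the terms with $i=j\le k$ have the stated form.
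\end{proof}

\section{Energy estimates of the model sections}

\begin{proposition}\label{defect}
For $0<\epsilon\le1$ and all sufficiently large $T$, depending on $\epsilon$,
\[
E_T^{v_\epsilon}[M_{5T}]\le CT,\qquad\int_{M_{5T}}\Df_T(v_\epsilon)\,\vol_T\le C\epsilon T.
\]
\end{proposition}

\begin{proof}
It suffices to work in one admissible polydisk. For $j\le k$ and every component $\Sigma_l$, we have $\vartheta_l(\partial_{x_j})=O(s_j)$ and $\vartheta_l(\partial_{\theta_j})=\delta_{lj}+O(s_j)$. By \eqref{veps},
\[
|v_{\epsilon*}\partial_{x_j}|\le C_\epsilon s_j,\qquad|v_{\epsilon*}\partial_{\theta_j}|\le\ell_j+\epsilon+C_\epsilon s_j.
\]
The coefficients of $\pi_{v_\epsilon}$, $\vartheta_l$ and $\alpha_l=\alpha_l^{v_\epsilon}$ in the coordinates $\zeta$ are bounded by $C_\epsilon$.

Lemma~\ref{trace} for $b=\pi_{v_\epsilon}$, together with \eqref{onevar}, bounds the energy by $CT+C_\epsilon\sqrt T$. For $b=\vartheta_l\otimes\vartheta_{l'}$ with $l\ne l'$, it gives $\int|\langle\vartheta_l,\vartheta_{l'}\rangle_T|\,\vol_T\le C\sqrt T$. The rest of the defect is the trace of
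\[
b=\pi_{v_\epsilon}-2\sum_l\ell_l\,\vartheta_l\otimes\alpha_l+\sum_l\ell_l^2\,\vartheta_l\otimes\vartheta_l.
\]
Choose $s_0>0$ such that $U\cap\{s_j<s_0\}\subset N_j$. Put
\[
p_j=|v_{\epsilon*}\partial_{\theta_j}|^2-2\ell_j\alpha_j(\partial_{\theta_j})+\ell_j^2
\]
on this set, and $p_j=0$ elsewhere. Then $p_j\ge0$, because $|\alpha_j(V)|\le|v_{\epsilon*}V|$. Moreover
\[
|b(\partial_{x_j},\partial_{x_j})+b(\partial_{\theta_j},\partial_{\theta_j})|\le p_j+C_\epsilon s_j.
\]
The mean of $\alpha_j(\partial_{\theta_j})$ over a $\theta_j$-circle is $\ell_j$. So the mean of $p_j$ over such a circle is at most
\[
(\ell_j+\epsilon+C_\epsilon s_j)^2-\ell_j^2\le C\epsilon+C_\epsilon s_j.
\]
The weight $\prod_{i\ne j}\bar a_i$ does not depend on $\theta_j$. Lemma~\ref{trace} and \eqref{onevar} now bound the integral of the defect by $C\epsilon T+C_\epsilon\sqrt T$.
\end{proof}

\section{Pluriharmonicity}

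Choose a compact smooth domain $\Omega_T$ with $M_{4T}\subset\Omega_T\subset M_{5T}$. Let $u_{\epsilon,T}$ be the $\omega_T$-harmonic section over $\Omega_T$ with boundary values $v_\epsilon$. Extend it by $v_\epsilon$ to all of $M$.

\begin{proposition}\label{approx}
For $0<\epsilon\le1$ and all sufficiently large $T$, depending on $\epsilon$,
\[
|\SB_{\omega_T}(u_{\epsilon,T})(\chi_T)|\le C\sqrt\epsilon,\qquad\int_{M_T}d^2(u_{\epsilon,T},v)\,d\mu\le C\epsilon T^3.
\]
\end{proposition}

\begin{proof}
Write $f=u_{\epsilon,T}$. Since $f$ minimizes energy, Theorem~\ref{calib} and Proposition~\ref{defect} give
\begin{equation}\label{three}
E_T^f[\Omega_T]\le CT,\quad\int_{\Omega_T}\Df_T(f)\,\vol_T\le C\epsilon T,\quad E_T^{v_\epsilon}[\Omega_T]-E_T^f[\Omega_T]\le C\epsilon T.
\end{equation}
The forms $\Theta_f$ and $\omega_T$ are closed, and $\chi_T$ has compact support in the interior of $\Omega_T$. Hence
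\[
\SB_{\omega_T}(f)(\chi_T)=\int dd^c\chi_T\wedge(\omega_f-\Theta_f)\wedge\omega_T^{n-2}.
\]
By \eqref{ddchi}, Theorem~\ref{calib}(i) and \eqref{three},
\[
|\SB_{\omega_T}(f)(\chi_T)|\le\frac CT\int_{\Omega_T}\Df_T(f)^{1/2}|\nabla f|_T\,\vol_T\le\frac CT\sqrt{\epsilon T}\sqrt T=C\sqrt\epsilon.
\]

For the second estimate, put $\phi=d(f,v_\epsilon)$. By $\omega\le2\omega_T$, Corollary~\ref{basic}(i) and \eqref{three},
\[
\int d\phi\wedge d^c\phi\wedge\omega^{n-1}\le2^{n-1}\int d\phi\wedge d^c\phi\wedge\omega_T^{n-1}\le C\epsilon T.
\]
Let $\bar\phi$ be the mean of $\phi$ over $\bar M$. The Poincar\'e inequality and \eqref{loghardy} give $\int_{M_{6T}}(\phi-\bar\phi)^2d\mu\le C\epsilon T^3$. Since $\phi=0$ on $M_{6T}\setminus M_{5T}$, it follows from \eqref{tj} that $\bar\phi^2\le C\epsilon T^2$. Thus $\int_{M_T}\phi^2d\mu\le C\epsilon T^3$. Finally $d(v_\epsilon,v)\le C_\epsilon$, so $\int_{M_T}d^2(v_\epsilon,v)\,d\mu\le C_\epsilon T$.
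\end{proof}

\begin{proof}[Proof of Theorem~\ref{pluri}]
Take $\epsilon=1/\nu$, and choose $T_\nu\ge\nu$ so large that Proposition~\ref{approx} applies. The sections $u_\nu=u_{1/\nu,T_\nu}$ are $\omega$-harmonic on $M_{T_\nu}$. Since $u$ is sub-logarithmic in the mean, $\int_{M_{T_\nu}}d^2(u,u_\nu)\,d\mu=o(T_\nu^3)$. By Proposition~\ref{converge}, $\omega_{u_\nu}\to\omega_u$ in $L^1_{loc}$.

Let $\varphi\in C_c^\infty(M)$ with $0\le\varphi\le1$. For large $\nu$, the support of $\varphi$ lies in $M_{T_\nu}$, and $\varphi\le\chi_{T_\nu}$. As $\X$ is a Siu-Sampson space,
\[
0\le\SB_\omega(u_\nu)(\varphi)=\SB_{\omega_{T_\nu}}(u_\nu)(\varphi)\le\SB_{\omega_{T_\nu}}(u_\nu)(\chi_{T_\nu})\le C/\sqrt\nu.
\]
In the limit, $\SB_\omega(u)(\varphi)=0$. Hence $\SB_\omega(u)=0$, and $u$ is pluriharmonic.
\end{proof}

\section{Proof of Theorem~\ref{main}, Theorem~\ref{sharp} and the corollaries}

Translations are handled by classical Hodge theory.

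\begin{lemma}\label{abelian}
For every homomorphism $\pi_1(M)\to\R$, there is an equivariant pluriharmonic function $h:\tilde M\to\R$ of sub-logarithmic growth.
\end{lemma}

\begin{proof}
Let $2\pi q_j$ be the value of the homomorphism on a loop around $\Sigma_j$. Consider the exact sequence
\[
H^1(\bar M,\R)\to H^1(M,\R)\to\textstyle\bigoplus_j\R\,\Sigma_j\to H^2(\bar M,\R).
\]
It shows that the smooth form on $\bar M$ which extends $\sum_jq_jdd^ct_j$ is exact. By the $dd^c$-lemma, this form equals $dd^c\psi$ with $\psi\in C^\infty(\bar M)$. The form $\sum_jq_j\vartheta_j+d^c\psi$ is then $d$-closed and $d^c$-closed on $M$, and it has the prescribed periods around the $\Sigma_j$. After adding a harmonic $1$-form on $\bar M$, it represents the given class. Its primitive $h$ is pluriharmonic, and locally it equals $\sum_jq_j\theta_j$ plus a smooth function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
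By \eqref{sampson} and Theorem~\ref{singular} below, $\X$ is a Siu-Sampson space. We use no other property of $\X$. Let $\R^m\times Y$ be as in Definition~\ref{def:red}. Then $Y$ is also a Siu-Sampson space. Theorem~\ref{harm}, Theorem~\ref{pluri} and Proposition~\ref{growth} give a pluriharmonic map to $Y$ of sub-logarithmic growth. Lemma~\ref{abelian} gives one to $\R^m$. Their product is the required map. The estimate \eqref{loglip} is part of Proposition~\ref{growth}.

Let $u_0$ and $u_1$ be two such maps. The function $d(u_0,u_1)$ is plurisubharmonic, and it is $o(\log\frac1r)$ by Proposition~\ref{growth}. By Lemma~\ref{liouville} it is constant. Corollary~\ref{basic}(ii) then shows that $\mm(u_0,u_1)=0$ on every holomorphic disk. Hence $\pi_{u_0}=\pi_{u_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) It remains to prove necessity. We adapt the argument used for compact domains in \cite{Co} and \cite{La}. Allow $\X$ to have a Euclidean factor, and argue by induction on $\dim\X$. Let $u$ be pluriharmonic of sub-logarithmic growth. If $\rho$ is proper, there is nothing to prove. Otherwise $\rho$ fixes a point $\xi\in\partial\X$.

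Let $b$ be the convex Busemann function of $\xi$. Then $b\circ u$ is equivariant under a homomorphism $\pi_1(M)\to\R$. Let $h$ be the corresponding function of Lemma~\ref{abelian}. The function $b\circ u-h$ descends to $M$, is plurisubharmonic, and is $o(\log\frac1r)$. Lemma~\ref{liouville}, applied to $\max\{b\circ u-h-c,0\}$ for each $c\in\R$, shows that it is constant. So $b\circ u$ is harmonic, and $du$ takes values in the kernel of $\operatorname{Hess}b$.

In a symmetric space, $\operatorname{Hess}b$ is the square root of minus the Jacobi operator of $\nabla b$. Its kernel is the tangent distribution of the foliation of $\X$ by the parallel sets of the geodesics ending at $\xi$. Thus $u$ maps into a single leaf $\R\times\X_1$, where $\X_1$ is a symmetric space. Since $\rho$ permutes the leaves, it preserves this one. It acts on it diagonally, and by translations on $\R$. Now apply the induction hypothesis to the $\X_1$-component of $u$.

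(ii) Let $u_0\ne u_1$ be two such maps. Their distance is a positive constant. For $x\in\tilde M$, let $s\mapsto u_s(x)$, $s\in\R$, be the geodesic through $u_0(x)$ and $u_1(x)$. Each $u_s$ is equivariant. Since $\Delta d^2(u_0,u_1)=0$, the second variation formula shows that every Jacobi field $du_s(V)$ is parallel for $0\le s\le1$, and that its curvature term vanishes there.

If $\X$ is real analytic, this field is parallel for all $s$. If $\X$ is negatively curved, it is tangent to the geodesic, and again it is parallel for all $s$. So the length of the image under $u_s$ of any path is independent of $s$. Applying this to paths from $x$ to $\gamma x$, we see that $\delta_\rho(u_s(x))$ is bounded as $s\to\infty$. This contradicts properness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bundles}]
By taking orthogonal sums, we may assume that the bundle is irreducible. Write $GL(N,\C)/U(N)=\R\times SL(N,\C)/SU(N)$. The monodromy acts by translations on the first factor. It preserves no non-trivial flag, so it has no fixed point at infinity in the second factor. Theorem~\ref{main} therefore gives a pluriharmonic metric.

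By \eqref{loglip}, the Higgs field is bounded in a logarithmic coframe. So the characteristic polynomials of its components extend holomorphically across $\Sigma$. On a transverse disk, sub-logarithmic growth says that each non-zero flat section has norm between $C_\epsilon^{-1}|z|^{\epsilon}$ and $C_\epsilon|z|^{-\epsilon}$ on sectors, for all $\epsilon>0$. Thus the weights of the associated filtered local system vanish. By Simpson's local correspondence \cite{Si}, these weights are a fixed non-zero multiple of the real parts of the eigenvalues of the residue of the Higgs field. Hence the metric is tame and pure imaginary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{holo}]
Since $u$ is pluriharmonic, $\omega_u$ is closed, so $Q=0$ in \eqref{sampson}. The rest is the argument of \cite{Siu}. Strong negativity gives $\partial u^i\wedge\partial\bar u^j=0$ for all $i,j$, in holomorphic coordinates on $\X$. At a point where neither $\partial u$ nor $\bar\partial u$ vanishes, all the forms $\partial u^i$ and $\partial\bar u^j$ are therefore proportional, and the real rank is at most two. So $\partial u$ or $\bar\partial u$ vanishes on a non-empty open set. By the unique continuation theorem \cite[Proposition 4]{Siu}, it vanishes identically.
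\end{proof}

\chap{Euclidean buildings and Teichm\"uller spaces}\label{ch:sing}

\section{The Bochner formula across the singular set}

\begin{theorem}\label{singular}
Complete Euclidean buildings, in the sense of \cite{KL}, and Weil-Petersson completions of Teichm\"uller spaces are Siu-Sampson spaces.
\end{theorem}

This is a local form of arguments in \cite{GS}, \cite{BDM} and \cite{DM4}. Let $u$ be a harmonic map from a Riemannian domain to one of these spaces. A point is \emph{regular} if a neighborhood of it is mapped into one apartment, respectively into one stratum. Let $S$ be the closed set of all other points. We use the following results.
\begin{itemize}
\item[(R1)] $S$ has Hausdorff codimension at least two (\cite[Theorem 1.1]{BDM}, \cite[Theorem 1.5]{DM4}).
\item[(R2)] If $\X$ is a building, a neighborhood of each point of order one is mapped into a convex subset $\R^m\times Y$, where $Y$ is a Euclidean building of smaller dimension \cite[\S6]{BDM}. At a point $x$ of order greater than one, $\sup_{B_s(x)}|\nabla u|=O(s^a)$ for some $a>0$ \cite[\S2]{GS}.
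\item[(R3)] In the Weil-Petersson case, let $K$ be a compact subdomain. There are Lipschitz functions $0\le\psi_i\le1$ which vanish near $S\cap K$, tend to $1$ on $K\setminus S$, and satisfy $\int_K|\nabla du||\nabla\psi_i|\to0$ \cite[Theorem 1.6]{DM4}.
\item[(R4)] The strata are convex and are products of Teichm\"uller spaces \cite{DW}. The Weil-Petersson metric has strongly negative curvature \cite{Sch}.
\item[(R5)] Locally, $\Delta|\nabla u|^2\ge-C|\nabla u|^2$ weakly. This holds for every NPC target \cite{F}.
\end{itemize}
From now on the domain is K\"ahler of dimension $n\geq2$. Apartments are flat, so by (R4) formula \eqref{sampson} holds off $S$ in both cases, with $Q\ge0$.

\begin{lemma}\label{across}
As distributions, $\SB_\omega(u)\ge\mathcal B_u\,\vol$.
\end{lemma}

\begin{proof}
By (R5), $\Delta|\nabla u|^2+C|\nabla u|^2$ is a positive measure. Off $S$ it dominates $2|\nabla du|^2$, by the Eells-Sampson formula. Testing against a cut-off function gives
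\[
\int_{B_s\setminus S}|\nabla du|^2\le Cs^{2n-2}\sup_{B_{2s}}|\nabla u|^2
\]
for small balls. Since $\mathcal H^{2n-1}(S)=0$, the bounded form $\omega_u$ lies in $W^{1,2}_{loc}$. One integration by parts gives $\SB_\omega(u)=\operatorname{div}W$ for a vector field $W$ with $|W|\le C|\nabla u||\nabla du|$. In particular
\begin{equation}\label{W}
s^{-1}\int_{B_s}|W|\le Cs^{2n-2}\sup_{B_{2s}}|\nabla u|^2.
\end{equation}

Let $\varphi\ge0$ be a test function. In the Weil-Petersson case, (R3) gives
\[
\int\varphi\psi_i\mathcal B_u=-\int\langle W,\nabla(\varphi\psi_i)\rangle\longrightarrow\SB_\omega(u)(\varphi),
\]
and Fatou's lemma finishes the proof.

For buildings, $Q=0$, so $\mathcal B_u$ is locally integrable. We show by induction on $\dim\X$ that $\mathcal T=\SB_\omega(u)-\mathcal B_u\,\vol$ vanishes. This is trivial if $u$ is constant, and in particular if $\dim\X=0$. Otherwise, by (R2) and the induction hypothesis, $\mathcal T$ is supported in the set of points of $S$ of order greater than one. The compact set $K=\operatorname{supp}\mathcal T\cap\operatorname{supp}\varphi$ is therefore the union of the sets
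\[
K_l=\Big\{x\in K:\sup_{B_s(x)}|\nabla u|^2\le s^{1/l}\text{ for all }s\le1/l\Big\},\qquad l=1,2,\dots.
\]
By (R1), $\mathcal H^{2n-2+1/l}(K_l)=0$. Let $\epsilon>0$. Using \eqref{W}, we can cover $K$ by countably many balls $B_{s_i}(x_i)$, and hence by finitely many, with
\[
\sum_i\Big(s_i^{2n}+s_i^{-1}\int_{B_{2s_i}(x_i)}|W|\Big)<\epsilon.
\]
Choose a smooth function $0\le\psi\le1$ which equals $1$ near $K$, is supported in the doubled balls, and satisfies $|\nabla\psi|\le C\sum_is_i^{-1}1_{B_{2s_i}(x_i)}$. Then
\[
\mathcal T(\varphi)=\mathcal T(\varphi\psi)=-\int\langle W,\nabla(\varphi\psi)\rangle-\int\varphi\psi\,\mathcal B_u.
\]
The right side tends to $0$ with $\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{singular}}

By Lemma~\ref{across}, $\SB_\omega(u)\ge0$. Suppose that $\SB_\omega(u)=0$. Then $(\nabla du)^{1,1}=0$ off $S$. We must show that $u$ is harmonic on every holomorphic disk, including disks contained in $S$. For locally finite buildings, compare \cite{BDDM}.

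We use a standard fact: a Lipschitz function which is subharmonic off a closed set of zero codimension one measure is subharmonic everywhere. Apply it to the distance from a map to the solution of a Dirichlet problem. It shows that such sets are removable for Lipschitz harmonic maps.

Near a point where the disk is immersed, choose coordinates $(z,z')\in\C\times\C^{n-1}$ in which it is $z\mapsto(z,0)$. For $0<s\le1$, put $u_s(z,z')=u(z,sz')$. Off the preimage of $S$, this is locally a smooth pluriharmonic map into a closed convex subset of $\X$. So it is harmonic there for the Euclidean metric. By (R1) and removability, it is harmonic everywhere. Letting $s\to0$, we see that $(z,z')\mapsto u(z,0)$ is harmonic.

Let $h(z)$ solve the Dirichlet problem on a small disk with boundary values $u(z,0)$. By Fubini's theorem, $h$ is also harmonic as a map of $(z,z')$. Hence $d(u(z,0),h(z))$ is subharmonic, and it vanishes by the maximum principle. So $u(z,0)$ is harmonic. Finally, the critical points of a non-constant holomorphic disk are isolated, and therefore removable.\qed

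\end{document}
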